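# The mean field equation with variable intensities on pierced domains: general parameters and radii

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Dirichlet problem for the mean field equation with intensities $1$ and $-\tau$ on a planar domain with $m\ge1$ small holes. If $\lambda_1,\lambda_2\tau^2\notin8\pi\mathbb N$, the problem is solvable for all sufficiently small radii. If in addition $\lambda_1>8\pi m_1$ and $\lambda_2\tau^2>8\pi(m-m_1)$, with $1\le m_1<m$, there are solutions blowing up positively at $m_1$ prescribed holes and negatively at the others, under a mild growth condition on the logarithms of the radii. Neither the growth condition nor the exclusion of $8\pi\mathbb N$ can be dropped. In particular, for every $k\ge2$ the classical mean field equation has no solution at $\lambda=8\pi k$ on a disc with a small, slightly off-centre hole.

## 1. Introduction

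In Onsager's theory of planar turbulence [On], coherent structures are equilibrium states of many point vortices. If the intensities are distributed according to a probability measure $\mathcal P$ on $[-1,1]$, the mean field limit [CLMP, SS] is the Dirichlet problem for
$$-\Delta u=\lambda\int_{[-1,1]}\frac{\alpha e^{\alpha u}}{\int e^{\alpha u}dx}\,d\mathcal P(\alpha).$$

The choice $\mathcal P=\delta_1$ gives the classical mean field equation. It is solved by minimization for $\lambda<8\pi$, and Chen and Lin [CL1] solved it on multiply connected domains for all $\lambda\notin8\pi\mathbb N$, where $\mathbb N=\{1,2,\dots\}$. At $\lambda=8\pi$ the geometry matters: Bartolucci and Lin [BL] showed that there is no solution on a disc with a small off-centre hole.

Two intensities of opposite sign lead to
$$-\Delta u=\lambda_1\frac{V_1e^{u}}{\int V_1e^{u}}-\lambda_2\tau\frac{V_2e^{-\tau u}}{\int V_2e^{-\tau u}},\qquad u=0\ \text{ on the boundary},\tag{1.1}$$
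where $\tau>0$, $\lambda_1,\lambda_2\ge0$, and $V_1,V_2$ are smooth and positive. For $\tau=1$ a general min-max and compactness theory is available [BJMR, AJY1]; see [JY] for the Tzitzéica case. For other values of $\tau$, the existence results we know of concern special ranges of the parameters, see for instance [PR, RTZZ, J].

We consider (1.1) on
$$\Omega_\epsilon=\Omega\setminus\bigcup_{i=1}^m\overline{B(\xi_i,\epsilon_i)},$$
where $\Omega\subset\mathbb R^2$ is a smooth bounded domain and $\xi_1,\dots,\xi_m\in\Omega$ are distinct. For the classical equation, Ould Ahmedou and Pistoia [AP] found solutions blowing up at a single hole when $\lambda>8\pi$, assuming a symmetry if $\lambda\in8\pi\mathbb N$. Esposito, Figueroa and Pistoia [EFP] treated (1.1) when
$$\lambda_1=4\pi\sum_{i\le m_1}\alpha_i,\qquad\lambda_2\tau^2=4\pi\sum_{i>m_1}\alpha_i,\qquad\alpha_i>2,\quad\alpha_i\notin2\mathbb N.\tag{1.2}$$
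They obtained blow-up at all the holes along one specially tuned curve of radii. Figueroa adapted the construction to the sinh-Poisson form [F1], and built bubble towers at one hole for $(\lambda_1,\lambda_2)$ on certain lines [F2].

The question behind [EFP] is whether (1.1) is solvable for general values of $\lambda_1,\lambda_2$. We answer it on pierced domains for all parameters outside the resonant set, and we remove the tuning of the radii. Set
$$\kappa_1=1,\quad\kappa_2=-\tau,\quad\Lambda_1=\lambda_1,\quad\Lambda_2=\lambda_2\tau^2,\quad L_i=|\log\epsilon_i|.$$
Fix $r_0<1/2$ such that the balls $B(\xi_i,2r_0)\subset\Omega$ are disjoint, and let $A_i=\{\epsilon_i<|x-\xi_i|<r_0\}$. Given disjoint sets $I_1,I_2\subset\{1,\dots,m\}$, define for $i\in I_\ell$
$$\omega_i=\frac{L_i^{-1}}{\sum_{j\in I_\ell}L_j^{-1}},\qquad a_i=2+\omega_i\Big(\frac{\Lambda_\ell}{4\pi}-2|I_\ell|\Big).\tag{1.3}$$

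**Theorem 1.1.** *Let $I_1\neq\emptyset$ and consider any sequence of radii tending to zero. For each $\ell$ with $I_\ell\ne\emptyset$ assume that $\Lambda_\ell>8\pi|I_\ell|$, that*
$$\log\max_{I_\ell}L_i=o\big(\min_{I_\ell}L_i\big),\tag{1.4}$$
*and that $\Lambda_\ell\notin8\pi\mathbb N$ or, more generally,*
$$\min_{I_\ell}L_i\cdot\max_{I_\ell}\operatorname{dist}(a_i,2\mathbb N)\to\infty.\tag{1.5}$$
*If $I_2=\emptyset$, assume that $\Lambda_2\notin8\pi\mathbb N$ and $\Lambda_2<8\pi+4\pi\tau(2+\liminf a_i)$ for all $i\in I_1$.*

*Then, eventually along the sequence, (1.1) has a solution $u_\epsilon$ in $\Omega_\epsilon$ such that*
$$\kappa_\ell u_\epsilon=\log\frac{|x-\xi_i|^{a_i-2}}{\big(\epsilon_i^{(a_i-2)/2}+|x-\xi_i|^{a_i}\big)^2}+O(1)\ \text{ in }A_i,\ i\in I_\ell,\qquad u_\epsilon=O(1)\ \text{ elsewhere}.\tag{1.6}$$
*In particular $u_\epsilon$ blows up positively at $\xi_i$ for $i\in I_1$, negatively at $\xi_i$ for $i\in I_2$, and nowhere else.*

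The case $I_1=\emptyset$ follows from the change $u\mapsto-\tau u$, which exchanges $\Lambda_1,\Lambda_2$ and replaces $\tau$ by $1/\tau$. The radii of [EFP] satisfy $a_i\to\alpha_i$, so Theorem 1.1 contains the main theorem of that paper. Condition (1.4) allows radii as different as $\epsilon$ and $\exp(-|\log\epsilon|^{N})$, and individual $a_i$ may be even integers. No relation is imposed between holes of different signs, or on the holes outside $I_1\cup I_2$.

**Theorem 1.2.** *Let $m\ge1$ and $\lambda_1,\lambda_2\tau^2\notin8\pi\mathbb N$. There is $\epsilon_0>0$ such that (1.1) has a solution in $\Omega_\epsilon$ whenever $0<\epsilon_1,\dots,\epsilon_m<\epsilon_0$. If $\max\{\lambda_1,\lambda_2\tau^2\}>8\pi$, then for each $i$ there is a solution blowing up only at $\xi_i$.*

One would like both theorems to hold with no restriction on the parameters or the radii. They do not.

**Theorem 1.3.** *Let $\Omega=B(0,1)$ and $\lambda_2=0$.*

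*(a) Let $m=1$, $0<|\xi_1|<1/2$, $V_1\equiv1$ and $\lambda_1=8\pi k$ with $k\ge2$ an integer. Then (1.1) has no solution in $\Omega_\epsilon$ for small $\epsilon$.*

*(b) Let $m=2$, $\xi_1=0$ and $16\pi<\lambda_1<24\pi$. There are a smooth $V_1>0$ and a sequence of radii tending to zero along which no solutions have $V_1e^u/\int V_1e^u$ converging to a measure with support $\{\xi_1,\xi_2\}$.*

Part (a) extends the example of [BL] from $8\pi$ to every multiple of $8\pi$. It shows that neither the symmetry assumption of [AP] nor the condition $\alpha_i\notin2\mathbb N$ in (1.2) can simply be deleted. Part (b) shows that (1.4) cannot be deleted either. We do not determine the optimal form of (1.4) and (1.5), and we do not treat general multiply connected domains.

As in [AP, EFP], the building blocks are singular Liouville bubbles. Here their masses are unknowns, and the linearized operator may degenerate, so we use the Leray–Schauder degree instead of a contraction. Section 2 describes the ansatz. Section 3 proves Theorems 1.1 and 1.2, using two facts about the limit problem that are established in Section 4. The main one says that a bubble can be non-radial only if its exponent is extremely close to an even integer. When $I_2=\emptyset$ the second nonlinearity does not concentrate and solves a singular mean field equation; residual masses of this kind also appear in [AJY2]. Section 5 proves Theorem 1.3.

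## 2. The ansatz

It suffices to prove Theorem 1.1 along some subsequence of any given subsequence. Indeed, the infimum over all solutions of the constant in (1.6), taken to be $+\infty$ if there is no solution, then has finite upper limit.

Let $I=I_1\cup I_2$, and let $\ell$ denote the index with $i\in I_\ell$. By (1.3), $4\pi\sum_{I_\ell}a_i=\Lambda_\ell$, and
$$c_\ell:=\tfrac12(a_i-2)L_i$$
is independent of $i\in I_\ell$ and comparable to $\min_{I_\ell}L_j$. The first relation shows that $\Lambda_\ell\notin8\pi\mathbb N$ implies (1.5).

Passing to a subsequence, we have $a_i\to\bar a_i$ and $\omega_i\to\bar\omega_i$, and each $i\in I$ is of one of two types, with a fixed integer $k_i$.

* **(N)** $L_i\operatorname{dist}(a_i,2\mathbb N)\to\infty$ and $a_i\in(2k_i,2k_i+2)$. We set $\alpha_i^*=2k_i+1$.
* **(R)** $L_i|a_i-2k_i|\le K$ for a constant $K$. Here $k_i\ge2$ because $c_\ell\to\infty$. We set $\alpha_i^*=2k_i-1$.

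**Lemma 2.1.** *Each nonempty $I_\ell$ contains an index $j$ of type (N) with $\bar\omega_j>0$.*

*Proof.* Suppose not. Put $n_i=k_i$ if $\bar\omega_i>0$ and $n_i=1$ otherwise. The sum $\sum_{I_\ell}(a_i-2n_i)$ is constant and tends to $0$, so it vanishes. Its terms with $\bar\omega_i>0$ are $O(1/L_i)$, and the other terms are positive. Hence all terms are $O(1/\min_{I_\ell}L_j)$, against (1.5). ∎

**The cylinder.** Let $\mathcal C=\mathbb R\times(\mathbb R/2\pi\mathbb Z)$, with coordinate $\zeta=t+\mathrm i\theta$. A bar over a function on $\mathcal C$ denotes its mean in $\theta$. Let $X$ be the space with norm $\|\rho\|=\|e^{|t|}\rho\|_{L^4(\mathcal C)}$, and set
$$X_1=\Big\{\rho\in X:\int\rho=1,\ \int t\rho=0\Big\},\qquad \Gamma=-2\log\big|1-e^{-|t|+\mathrm i\theta}\big|,\qquad\mathcal K\rho=(\Gamma-|t|)*\rho.$$
Then $-\Delta\mathcal K\rho=4\pi\rho$. The kernel $\Gamma$ decays like $e^{-|t|}$ and $\nabla\Gamma\in L^{4/3}$. Hölder's inequality and the two moment conditions therefore give
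$$\big|\mathcal K\rho+|t|\big|+\big|\nabla(\mathcal K\rho+|t|)\big|\le C\|\rho\|e^{-|t|/2},\qquad\rho\in X_1.\tag{2.1}$$

**The outer problem.** Let $G$ and $G_\epsilon$ denote the Green functions, and the Green operators, of $\Omega$ and $\Omega_\epsilon$. We define a compact map $\mathcal M$ on $L^4(\Omega)$. If $I_2\neq\emptyset$, set $\mathcal M=0$. Otherwise set
$$\mathcal M(g)=-\frac{\Lambda_2}{\tau}\frac{We^{-\tau Gg}}{\int_\Omega We^{-\tau Gg}},\qquad W=V_2\exp\Big(-2\pi\tau\sum_{i\in I_1}(\bar a_i+2)G(\cdot,\xi_i)\Big).$$
Through $w=-\tau Gg$, the fixed points of $\mathcal M$ correspond to the solutions of
$$-\Delta w=\Lambda_2\frac{We^w}{\int We^w}\ \text{ in }\Omega,\qquad w=0\ \text{ on }\partial\Omega.\tag{2.2}$$
Here $W$ is a smooth positive function times $\prod_{I_1}|x-\xi_i|^{2N_i}$, with $2N_i=\tau(\bar a_i+2)$.

We use the following theorem of Chen and Lin [CL2, Theorem 1.4]. Suppose $\Lambda_2/8\pi>0$ is not of the form $k+\sum_{i\in J}(1+N_i)$ with $k\in\mathbb N\cup\{0\}$ and $J\subset I_1$. Then the solutions of (2.2) are a priori bounded, and their degree is the sum of the coefficients of the powers $x^s$, $s<\Lambda_2/8\pi$, in
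$$(1-x)^{\chi(\Omega)-|I_1|}\prod_{I_1}(1-x^{1+N_i}).$$

Our assumptions give $\Lambda_2<8\pi(1+N_i)$ for all $i$. So the degree is $\binom{k+|I_1|-\chi(\Omega)}{k}$ with $k=\lfloor\Lambda_2/8\pi\rfloor$, which is positive since $\chi(\Omega)\le1$. By the commutativity property of the degree, in all cases we can fix $R_0$ such that
$$\text{all fixed points of }\mathcal M\text{ satisfy }\|g\|_4<R_0,\qquad\deg(\mathrm{id}-\mathcal M,\{\|g\|_4<R_0\},0)\neq0.\tag{2.3}$$

**The unknowns.** These are $g\in L^4(\Omega)$, an element $(\rho_i,\beta_i,y_i,q_i)\in X_1\times\mathbb R^3$ for each $i\in I$, and $z_\ell\in\mathbb R$ for each nonempty $I_\ell$. Let $\mathcal U_R$ be the set where
$$\|\rho_i\|,\ |y_i|,\ |q_i|,\ |z_\ell|<R,\qquad|\beta_i|<\tfrac12,\qquad\|g\|_4<R_0.$$
Put
$$\alpha_i=a_i+\frac{y_i}{L_i},\qquad T_i=\frac{c_\ell+q_i}{\alpha_i},\qquad\eta_i=e^{-T_i/2}.$$
For fixed $R$, far enough along the sequence, we have $2<\alpha_i\le C$, $T_i$ comparable to $c_\ell$, and $2T_i\le L_i$. By (1.4),
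$$L_i\eta_i\to0.\tag{2.4}$$

The map $x=\xi_i+e^{\zeta-T_i}$ identifies $A_i$ with $\mathcal C_i=\{T_i-L_i<t<T_i+\log r_0\}$. Let $F_i=4\pi\alpha_i|x-\xi_i|^{-2}\rho_i$ in $A_i$ and $F_i=0$ elsewhere. Our ansatz is
$$u=G_\epsilon\Big(\sum_{i\in I}\kappa_\ell^{-1}F_i+g\Big).$$

We write $O_R$ for bounds that may depend on $R$. We write $O^*(1)$ for a quantity that is eventually bounded on $\overline{\mathcal U_R}$ by $C(1+\sum_j\|\rho_j\|_{L^1})$, with $C$ *independent of $R$*.

**Lemma 2.2.** *The following hold uniformly on $\overline{\mathcal U_R}$.*

*(i) $u=O^*(1)$ outside $\bigcup_IA_i$, and $\kappa_\ell u\ge-C_R$ in $A_i$.*

*(ii) There are numbers $b_i,d_i$ and a function $\psi_i$, continuous in the unknowns, such that in $A_i$*
$$|x-\xi_i|^2V_\ell e^{\kappa_\ell u}=e^{\alpha_i\mathcal K\rho_i+b_it+d_i+\psi_i},\qquad\psi_i=O_R(\eta_i+e^{t-T_i}).\tag{2.5}$$
*Moreover, both of the following quantities are $O^*(1)$:*
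$$h_i:=L_ib_i-2q_i+y_i,\qquad h_i':=\log(4\pi\alpha_i)+c_\ell+q_i-d_i-b_iT_i.$$

*(iii) If $I_2=\emptyset$ and $g\rightharpoonup g_0$ in $L^4$, then $u\to2\pi\sum_{I_1}(\bar a_i+2)G(\cdot,\xi_i)+Gg_0$ locally uniformly in $\overline\Omega\setminus\{\xi_1,\dots,\xi_m\}$.*

*Proof.* We have $0\le G_\epsilon\le G$ and $\|F_i\|_1\le C\|\rho_i\|_1$. Also $F_i\to0$ in $L^4$ outside any fixed neighbourhood of $\xi_i$. This gives the first part of (i).

Since $\|Gg\|_{C^1}\le CR_0$, consider in $A_i$ the harmonic function
$$Y=\kappa_\ell u-\kappa_\ell\big(Gg-Gg(\xi_i)\big)-\alpha_i(\mathcal K\rho_i-t).$$
By (2.1), $Y=O_R(\eta_i)$ on the inner circle and $Y=2\alpha_iT_i+O^*(1)$ on the outer one. Its mean is affine, say $\bar Y=\gamma t+d$, and the boundary values give
$$\gamma L_i=2\alpha_iT_i+O^*(1),\qquad d=(2\alpha_i-\gamma)T_i+O^*(1).$$
The maximum principle and the decay of the nonzero Fourier modes give $Y-\bar Y=O_R(\eta_i+|x-\xi_i|)$. Hence
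$$\kappa_\ell u=\alpha_i(\mathcal K\rho_i-t)+\gamma t+d+O_R(\eta_i+|x-\xi_i|).\tag{2.6}$$
Now (ii) holds with $b_i=\gamma+2-\alpha_i$ and $d_i=d-2T_i+\log V_\ell(\xi_i)$, because $\alpha_iT_i=c_\ell+q_i$ and $(\alpha_i-2)L_i=2c_\ell+y_i$.

Up to $O_R(1)$, the right-hand side of (2.6) is the concave function $-2\alpha_it^++\gamma t+d$. This function is bounded at both ends of $\mathcal C_i$, which completes (i).

For $t>0$, (2.6) reads $\kappa_\ell u=-(\alpha_i+2-b_i)\log|x-\xi_i|+O_R(1)$, and $b_i\to0$ by (ii). In the situation of (iii), $u$ is therefore locally precompact away from the points $\xi_j$. Any limit differs from the stated function by a bounded harmonic function on $\Omega\setminus\{\xi_1,\dots,\xi_m\}$ that vanishes on $\partial\Omega$. Such a function is zero. ∎

Let $E_i=e^{\psi_i}$ on $\mathcal C_i$ and $E_i=0$ elsewhere. By (2.5) and $2T_i\le L_i$,
$$0\le E_i\le C_R,\qquad|E_i-1|\le C_R\,\eta_ie^{|t|}\quad\text{on }\mathcal C.\tag{2.7}$$

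## 3. The nonlinear problem and proof of the existence results

For $|w|<1$, with $w=0$ unless $\alpha\in2\mathbb N$, let
$$\rho_{\alpha,w}=\frac{\alpha(1-|w|^2)}{8\pi\big(\cosh(\alpha t/2)-\operatorname{Re}(we^{\mathrm i\alpha\theta/2})\big)^2}.$$
These are the singular Liouville bubbles classified by Prajapat and Tarantello [PT], written on the cylinder. The next two propositions are proved in Section 4.

**Proposition 3.1.** *Let $\rho_n\in X_1$ and $\alpha_n\ge2$ be bounded sequences, and let $|\beta_n|\le1/2$. Let $E_n\ge0$ be uniformly bounded functions with $|E_n-1|\le\eta_ne^{|t|}$, where $\eta_n\to0$. Assume that*
$$Z_n\rho_n=E_ne^{\alpha_n\mathcal K\rho_n+\beta_nt}$$
*for some constants $Z_n$. Then $\beta_n=O(\eta_n)$, and along a subsequence*
$$\alpha_n\to\alpha,\qquad\rho_n\to\rho_{\alpha,w}\ \text{ in }X,\qquad Z_n\to\frac{2\pi}{\alpha(1-|w|^2)}.$$
*If $w\ne0$, then $\alpha\in2\mathbb N$ and $\alpha_n-\alpha=O(\eta_n)$.*

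**Proposition 3.2.** *Let $\alpha\ge3$ be an odd integer. On $X_1\times(-\frac12,\frac12)$ the map*
$$(\rho,\beta)\mapsto\rho-\frac{e^{\alpha\mathcal K\rho+\beta t}}{\int e^{\alpha\mathcal K\rho+\beta t}}$$
*has exactly one zero, $(\rho_{\alpha,0},0)$, and its derivative there is injective.*

Set $\mu_\ell=e^{-c_\ell-z_\ell}$ if $I_\ell\ne\emptyset$, and $\mu_2=\Lambda_2/\int_{\Omega_\epsilon}V_2e^{-\tau u}$ if $I_2=\emptyset$. Let $g_\ell=\mu_\ell V_\ell e^{\kappa_\ell u}$ on $\Omega_\epsilon\setminus\bigcup_{I_\ell}A_i$, and $g_\ell=0$ elsewhere. By Lemma 2.2(i),
$$\|g_\ell\|_\infty=O_R(e^{-c_\ell})\qquad\text{if }I_\ell\ne\emptyset.\tag{3.1}$$

For $\sigma\in[0,1]$ put $\alpha_i^\sigma=\sigma\alpha_i+(1-\sigma)\alpha_i^*$, and consider the system
$$\rho_i=Z_i^{-1}(\sigma E_i+1-\sigma)\,e^{\alpha_i^\sigma\mathcal K\rho_i+\beta_it},\tag{3.2}$$
$$y_i-2q_i=\sigma(h_i-L_i\beta_i),\tag{3.3}$$
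$$q_i-z_\ell+\log Z_i=\sigma(h_i'+\beta_iT_i),\tag{3.4}$$
$$\sum_{I_\ell}\omega_iy_i=-\frac{\sigma}{4\pi}\Big(\sum_{I_\ell}L_j^{-1}\Big)^{-1}\int g_\ell\qquad(I_\ell\neq\emptyset),\tag{3.5}$$
$$g=\sigma(g_1-g_2/\tau)+(1-\sigma)\mathcal M(g).\tag{3.6}$$
Here $Z_i$ is the constant that gives the right-hand side of (3.2) integral one.

*A solution with $\sigma=1$ solves (1.1).* Indeed, (3.3) says that $\beta_i=b_i$, and then (3.4) says that $\mu_\ell e^{d_i}Z_i=4\pi\alpha_i$. By (2.5) and (3.2), $F_i=\mu_\ell V_\ell e^{\kappa_\ell u}$ in $A_i$ and $\int F_i=4\pi\alpha_i$. Hence (3.6) gives
$$-\Delta u=\sum_\ell\kappa_\ell^{-1}\mu_\ell V_\ell e^{\kappa_\ell u},$$
and (3.5) gives $\mu_\ell\int V_\ell e^{\kappa_\ell u}=\Lambda_\ell$.

*The degree is defined.* Fix $\varphi\in X$ with $\int\varphi=0$ and $\int t\varphi=1$. The map $(\rho,\beta)\mapsto\rho+\beta\varphi$ identifies $X_1\times\mathbb R$ with $\{\rho\in X:\int\rho=1\}$. For fixed radii, $u\in C(\overline{\Omega_\epsilon})$ and $\mathcal K\rho_i\in C_{loc}(\mathcal C)$ depend continuously and compactly on the unknowns. The right-hand side of (3.2) is $O_R(e^{-3|t|/2})$, so by dominated convergence it is continuous and compact into $X$. Thus the system is a homotopy of compact perturbations of the identity.

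**Lemma 3.3.** *There is $R$ such that, eventually along the sequence, (3.2)–(3.6) has no solution on $\partial\mathcal U_R$ for any $\sigma\in[0,1]$.*

*Proof.* Fix any $R$ and take solutions in $\overline{\mathcal U_R}$ along a subsequence of radii, with arbitrary values of $\sigma$. We show that, along a further subsequence:

* $\beta_i\to0$ and $\lim\|g\|_4<R_0$;
* $\|\rho_i\|,|y_i|,|q_i|,|z_\ell|$ are eventually bounded by a constant $C_*$ independent of $R$.

The lemma then holds for any $R>C_*$.

We may assume $g\rightharpoonup g_0$. By (3.1), Lemma 2.2(i), (iii) and dominated convergence, both $g_1-g_2/\tau$ and $\mathcal M(g)$ tend to $\mathcal M(g_0)$ in $L^4$. So $g\to g_0=\mathcal M(g_0)$, and $\|g_0\|_4<R_0$ by (2.3).

By (3.2), $\rho_i\ge0$. Hence $\|\rho_i\|_1=1$, and $h_i,h_i'$ are bounded independently of $R$. By (2.7), Proposition 3.1 applies to (3.2). Let $w_i$ be the limit parameter and set $s_i=-\log(1-|w_i|^2)\ge0$. In view of (2.4), we obtain $L_i\beta_i\to0$ and
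$$\operatorname{dist}(\alpha_i^\sigma,2\mathbb N)\ge1/L_i\ \text{ eventually}\quad\Longrightarrow\quad s_i=0.\tag{3.7}$$

From now on $O(1)$ and $C$ are independent of $R$. We have $\log Z_i=s_i+O(1)$, and the right-hand side of (3.5) tends to zero by (3.1). Solving (3.3)–(3.5), we find
$$z_\ell=\sum_{I_\ell}\bar\omega_js_j+O(1),\qquad q_i=z_\ell-s_i+O(1),\qquad y_i=2\Big(\sum_{I_\ell}\bar\omega_js_j-s_i\Big)+O(1).\tag{3.8}$$
Also $\|\rho_i\|\le Ce^{s_i}$ eventually, by the formula for $\rho_{\alpha,w}$. So it only remains to bound the $s_i$.

If $i$ is of type (N), then $\alpha_i\in[2k_i+1/L_i,\,2k_i+2-1/L_i]$ eventually. The same holds for $\alpha_i^\sigma$, so $s_i=0$ by (3.7).

Now let $i$ maximize $s_i$ over $I_\ell$, and suppose $s_i>0$. Then $i$ is of type (R). Let $j$ be the index of Lemma 2.1. Since $s_j=0$, (3.8) gives
$$y_i\le-2\bar\omega_js_i+C.$$
Suppose $2\bar\omega_js_i\ge C+K+1$. Then $\alpha_i\in[2k_i-1,\,2k_i-1/L_i]$ eventually. The same holds for $\alpha_i^\sigma$, because $\alpha_i^*=2k_i-1$, and this contradicts (3.7). Hence $s_i\le(C+K+1)/(2\bar\omega_j)$. ∎

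**Proof of Theorem 1.1.** Take $R$ as in Lemma 3.3, and large enough for $\mathcal U_R$ to contain all solutions at $\sigma=0$. At $\sigma=0$ the system is triangular:

* each equation (3.2) has exactly one solution, of index $\pm1$, by Proposition 3.2;
* (3.3)–(3.5) form an invertible linear system for $(y,q,z)$;
* (3.6) is $g=\mathcal M(g)$.

By the product formula and (2.3), the degree is nonzero. By Lemma 3.3 there is a solution in $\mathcal U_R$ at $\sigma=1$, and it gives a solution $u$ of (1.1).

For this solution $L_ib_i=L_i\beta_i\to0$. So (2.1) and Lemma 2.2(ii) yield, with $r=|x-\xi_i|$,
$$\kappa_\ell u=\min\big\{-(\alpha_i+2)\log r,\ (\alpha_i-2)\log r+2c_\ell\big\}+O(1)\quad\text{in }A_i.$$
Since $(\alpha_i-a_i)L_i=O(1)$ and $e^{-c_\ell}=\epsilon_i^{(a_i-2)/2}$, this and Lemma 2.2(i) give (1.6). ∎

**Proof of Theorem 1.2.** If $\Lambda_1,\Lambda_2<8\pi$, the Moser–Trudinger inequality applied to $u^+$ and $\tau u^-$ shows that
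$$\frac12\int|\nabla u|^2-\lambda_1\log\int V_1e^u-\lambda_2\log\int V_2e^{-\tau u}$$
is coercive on $H_0^1(\Omega_\epsilon)$, and a minimizer is a solution.

Otherwise at least one of the following holds:
$$8\pi<\Lambda_1\ \text{ and }\ \Lambda_2<8\pi+\tau(\Lambda_1+8\pi),\qquad\text{or}\qquad8\pi<\Lambda_2\ \text{ and }\ \Lambda_1<8\pi+\tau^{-1}(\Lambda_2+8\pi).$$
This is clear if one of the $\Lambda_\ell$ is below $8\pi$. If both exceed $8\pi$, compare $\Lambda_2$ with $\tau\Lambda_1$.

The change $u\mapsto-\tau u$ exchanges the two cases, so assume the first. Take $I_1=\{i\}$ and $I_2=\emptyset$. Then $a_i=\Lambda_1/4\pi$, and the hypotheses of Theorem 1.1 hold along *every* sequence of radii tending to zero. The existence of $\epsilon_0$ follows by contradiction. ∎

## 4. The limit problem and the linear theory

**Proof of Proposition 3.1.** Let $v=\alpha_n\mathcal K\rho_n+\beta_nt+\log(4\pi\alpha_n/Z_n)$. By (2.1), $Z_n$ is bounded above and away from zero, and $e^v\le Ce^{-3|t|/2}$. Also $\nabla v$ is bounded and tends to $(\beta_n\mp\alpha_n,0)$ as $t\to\pm\infty$. Moreover,
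$$-\Delta v=e^v+\mathcal E,\qquad\mathcal E=e^v(E_n-1),\qquad|\mathcal E|\le C\eta_ne^{-|t|/2}.$$
Multiplying by $v_t$ and integrating, we get $4\pi\alpha_n\beta_n=\int\mathcal Ev_t=O(\eta_n)$.

Consider
$$S=v_{\zeta\zeta}-\tfrac12v_\zeta^2+\tfrac18\alpha_n^2,$$
which is classically known to be holomorphic when $\mathcal E=0$. It is uniformly locally square integrable, and $4\partial_{\bar\zeta}S=-\partial_\zeta\mathcal E+v_\zeta\mathcal E$ in the sense of distributions. For the Fourier coefficients in $\theta$ this reads
$$2(\partial_t-j)S_j=-\tfrac12(\partial_t+j)\mathcal E_j+(v_\zeta\mathcal E)_j.$$
For $j\ne0$, the Fourier transform in $t$ gives $\|S_j\|_2\le\|\mathcal E_j\|_2+\|(v_\zeta\mathcal E)_j\|_2$. For $j=0$, the derivative of $S_0+\frac14\mathcal E_0$ is $O(\eta_n)$ in $L^1(\mathbb R)$, and the limit of this function at $+\infty$ is $\frac18(\alpha_n^2-(\beta_n-\alpha_n)^2)=O(\eta_n)$. Therefore $S=O(\eta_n)$ in $L^2_{loc}(\mathcal C)$.

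The function $\phi=e^{-v/2}$ satisfies $4\phi_{\zeta\zeta}=(\frac14\alpha_n^2-2S)\phi$. Taking real and imaginary parts,
$$\phi_{tt}-\phi_{\theta\theta}-\tfrac14\alpha_n^2\phi=O(\eta_n),\qquad\phi_{t\theta}=O(\eta_n)\qquad\text{in }L^2_{loc}.\tag{4.1}$$

Along a subsequence, $\alpha_n\to\alpha$, $Z_n\to Z$ and $v$ converges in $C^1_{loc}$. By dominated convergence, $\rho_n$ converges in $X$. The limit $\phi_\infty$ satisfies (4.1) with zero right-hand sides, so
$$\phi_\infty=A_+e^{\alpha t/2}+A_-e^{-\alpha t/2}+\operatorname{Re}(A_0e^{\mathrm i\alpha\theta/2}),$$
with $A_0=0$ unless $\alpha\in2\mathbb N$. By (2.1), $A_+=A_-=(Z/4\pi\alpha)^{1/2}$. Write $A_0=-2A_+w$. The limit equation is $\phi_\infty\Delta\phi_\infty-|\nabla\phi_\infty|^2=\frac12$, and it reduces to $\alpha Z(1-|w|^2)=2\pi$. This identifies the limits.

Finally let $w\neq0$, so that $\alpha=2k$ with $k\in\mathbb N$. Fix $\chi\in C_c^\infty(\mathbb R)$ with $\int\chi=1$. Testing the second relation in (4.1) with $\chi'(t)e^{-\mathrm ik\theta}$ gives $\int\phi\,\chi''e^{-\mathrm ik\theta}=O(\eta_n)$. Testing the first with $\chi(t)e^{-\mathrm ik\theta}$ then gives
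$$\big(k^2-\tfrac14\alpha_n^2\big)\int\phi\,\chi e^{-\mathrm ik\theta}=O(\eta_n).$$
The integral tends to $\pi A_0\ne0$, so $\alpha_n-2k=O(\eta_n)$. ∎

**Proof of Proposition 3.2.** The function $\log\rho_{\alpha,0}-\alpha\mathcal K\rho_{\alpha,0}$ is bounded and harmonic, hence constant. So $(\rho_{\alpha,0},0)$ is a zero. It is the only one, by Proposition 3.1 applied to a constant sequence with $\eta_n=0$.

The kernel is computed by separation of variables, as in [DEM]. Let $(\dot\rho,\dot\beta)$ belong to it, with $\int\dot\rho=\int t\dot\rho=0$. Then $\dot\rho=\rho_{\alpha,0}\psi$, where $\psi=\alpha\mathcal K\dot\rho+\dot\beta t+c$ for a constant $c$, and $\mathcal K\dot\rho\to0$ as $t\to\pm\infty$. Moreover,
$$\Delta\psi+\frac{\alpha^2}{2\cosh^2(\alpha t/2)}\psi=0.$$
For $j\ge1$, the Fourier modes $\pm j$ that decay at $+\infty$ are multiples of $e^{-jt}(j+\frac\alpha2\tanh\frac{\alpha t}2)$. This function is unbounded at $-\infty$, since $j\ne\alpha/2$. The zero mode is a combination of $\tanh\frac{\alpha t}2$ and $1-\frac{\alpha t}2\tanh\frac{\alpha t}2$. Only the trivial combination has the same affine asymptote at both ends. Hence $\psi=0$, so $\dot\rho=0$ and $\dot\beta=0$. ∎

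## 5. Non-existence results

In this section $\lambda_2=0$. We write $\lambda=\lambda_1$, $V=V_1$ and $\mu=\lambda/\int Ve^u$. Solutions are positive, $\mu$ is bounded, and $u\le G(\mu Ve^u)$. The fluxes of $u$ through the boundary components are positive and add up to $\lambda$. We use the inequality of Brezis and Merle [BM] in its usual form: the exponential of the logarithmic potential of a function with small $L^1$ norm is locally bounded in $L^4$.

Near a hole with centre $\xi$ and radius $e^{-L}$, write $x=\xi+e^{t+\mathrm i\theta}$ with $-L<t<t_0=\log r_0$. Then $-\Delta u=f:=e^{2t}\mu Ve^u$ on the cylinder. The mean $\bar u$ is nonnegative, concave and uniformly Lipschitz, with $\bar u(-L)=0$ and $\bar u(t_0)\le C$. The Pohozaev identity reads
$$P(t):=\int_0^{2\pi}\big(\tfrac12u_t^2-\tfrac12u_\theta^2+f\big)d\theta,\qquad P'(t)=\int_0^{2\pi}(2+\partial_t\log V)f\,d\theta.\tag{5.1}$$

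Take a sequence of solutions with $L\to\infty$. Along a subsequence, $\mu Ve^u$ converges to a measure $\nu$ on $\overline\Omega$, and $\bar u'(-L)\to\beta\ge0$. Set $m_0=\nu(\{\xi\})$ and $\gamma=m_0-2\pi\beta$. The next lemma is in the spirit of Ohtsuka's study of shrinking holes [Oh].

**Lemma 5.1.** *We have $P(-L)\to\gamma^2/4\pi-2m_0$. Moreover, either $m_0=\gamma=0$, or $m_0\ge8\pi$ and $\gamma=m_0/2+4\pi$.*

*Proof.* Call a sequence $t_n$ *quiet* if, for some $R_n\to\infty$, the band $|t-t_n|<R_n$ lies in $(-L,t_0)$ and the integral of $f$ over it tends to zero. We claim that then
$$P(t_n)=\pi\bar u'(t_n)^2+o(1).\tag{5.2}$$
Extend $f$ by zero and write $u-\bar u=\frac1{4\pi}\Gamma*f+Y$. The function $Y$ is harmonic, has zero means, and has boundary values bounded in $L^1$. So $Y\to0$ in $C^1$ near $t=t_n$. By the Brezis–Merle inequality, $e^{u-\bar u}$ is bounded in $L^4(\{|t-t_n|<2\})$.

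The function $\overline{\log f}$ is uniformly Lipschitz, and its exponential is at most $\bar f$ by Jensen's inequality. So this exponential tends to zero uniformly for $|t-t_n|<2$, and $f\to0$ in $L^4$ there. It follows that $\nabla(u-\bar u)\to0$ and $f\to0$ uniformly on $t=t_n$. This proves (5.2).

By the pigeonhole principle there is a quiet sequence $t_n'\le-L+\sqrt L$. Since $\bar u(t_n')\le C\sqrt L$ and $\bar u(t_0)\ge0$, concavity gives $-o(1)\le\bar u'(t_n')\le\beta+o(1)$. As $P$ is increasing near the hole, $P(-L)\le P(t_n')\le\pi\beta^2+o(1)$. The opposite inequality follows from Cauchy–Schwarz, because $u_\theta=0$ at $t=-L$. Thus $P(-L)\to\pi\beta^2$.

Next let $t_n\to-\infty$ so slowly that $|t_n|\le\sqrt L$ and the integrals of $f$ over $\{t<2t_n\}$ and $\{t<t_n/2\}$ both tend to $m_0$. This sequence is quiet, and $2\pi\bar u'(t_n)\to-\gamma$. Since $\bar u(t_n)\le C\sqrt L$ and $\bar u(-L)=0$, concavity gives $\gamma\ge0$. Integrating (5.1) from $-L$ to $t_n$, we get
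$$\frac{\gamma^2}{4\pi}-\pi\beta^2=2m_0,\qquad\text{that is,}\qquad m_0(m_0-4\pi\beta-8\pi)=0.$$
The lemma follows. ∎

**Proof of Theorem 1.3(a).** Suppose that solutions exist along a sequence $\epsilon\to0$, and write $\xi=\xi_1$.

*Step 1: all the mass concentrates at the hole.* Let $p=-\partial_ru$ on the unit circle, and let $M=\lambda-m_0$. The Pohozaev identity in $\Omega_\epsilon$, centred at $\xi$, and Lemma 5.1 give
$$\frac12\int_{\partial\Omega}(x-\xi)\cdot x\,p^2+2\pi\mu=P(-L)+2\lambda\longrightarrow\frac{\gamma^2}{4\pi}+2M.\tag{5.3}$$
So, along a subsequence, $p\rightharpoonup p_\infty$ in $L^2$ and $\mu\to\mu_\infty$. Testing the equation with harmonic functions shows that $p_\infty=\gamma\Pi+q$, where
$$\Pi(x)=\frac{1-|\xi|^2}{2\pi|x-\xi|^2},\qquad q\ge0,\qquad\int_{\partial\Omega}q=M.$$
On the unit circle,
$$(x-\xi)\cdot x\,\Pi=\frac{1-|\xi|^2}{2\pi}\operatorname{Re}\frac1{1-\bar\xi x}\ge\frac{1-|\xi|}{2\pi},\qquad\int_{\partial\Omega}(x-\xi)\cdot x\,\Pi^2=\frac1{2\pi}.$$
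Also $(x-\xi)\cdot x\ge1-|\xi|$ and $\int q^2\ge M^2/2\pi$. By weak lower semicontinuity, (5.3) yields
$$\frac{1-|\xi|}{4\pi}M(2\gamma+M)+2\pi\mu_\infty\le2M.$$
Lemma 5.1 gives $2\gamma+M\ge\lambda\ge16\pi$, and we have $|\xi|<1/2$. Hence $M=0$ and $\mu_\infty=0$. Consequently
$$\mu\to0,\qquad p\rightharpoonup4\pi(k+1)\Pi.\tag{5.4}$$

*Step 2: comparison of holonomies.* We use the monodromy of the Liouville equation, a tool familiar from the study of flat tori [CLW]. With $z=x_1+\mathrm ix_2$, set
$$\vartheta=\tfrac14(u_z\,dz-u_{\bar z}\,d\bar z),\qquad\varrho=\sqrt{\mu/8}\,e^{u/2},\qquad\mathcal A=\begin{pmatrix}\vartheta&-\varrho\,d\bar z\\ \varrho\,dz&-\vartheta\end{pmatrix}.$$
The equation $-\Delta u=\mu e^u$ gives $d\mathcal A=\mathcal A\wedge\mathcal A$, so the system $d\Psi=\mathcal A\Psi$ is integrable. Its holonomies along the two boundary circles, both oriented counterclockwise, belong to $SU(2)$ and are conjugate. In particular they have the same trace.

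On a boundary circle $z=z_0+re^{\mathrm is}$ we have $u=0$ and $\vartheta=\mathrm i\,d\Phi$, where $\Phi(s)=\frac14\int_0^sr\,\partial_ru$. Substitute $\Psi=\operatorname{diag}(e^{\mathrm i\Phi},e^{-\mathrm i\Phi})\tilde\Psi$ and put $b(s)=\mathrm ie^{\mathrm is+2\mathrm i\Phi(s)}$. Then
$$\tilde\Psi'=r\sqrt{\mu/8}\begin{pmatrix}0&-\bar b\\ b&0\end{pmatrix}\tilde\Psi.$$
Since $|b|=1$, Picard iteration shows that half the trace of the holonomy equals
$$\cos\Phi(2\pi)-\frac{\mu r^2}{8}\operatorname{Re}\Big[e^{\mathrm i\Phi(2\pi)}\iint_{0<s'<s<2\pi}\overline{b(s)}\,b(s')\,ds'\,ds\Big]+O(\mu^2r^4),\tag{5.5}$$
with an absolute constant in the error term.

By the divergence theorem, the two values of $\Phi(2\pi)$ differ by $\lambda/4=2\pi k$. So the two cosines are *exactly* equal. Equating the traces and dividing by $\mu$, we find that the real part in (5.5) is $O(\epsilon^2+\mu)$ for the outer circle.

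Let $\varphi(z)=(z-\xi)/(1-\bar\xi z)$, so that $\frac{d}{ds}\arg\varphi(e^{\mathrm is})=2\pi\Pi$. By (5.4), on the outer circle $e^{\mathrm i\Phi(2\pi)}\to(-1)^{k+1}$, and $e^{2\mathrm i\Phi}$ converges pointwise to a unimodular multiple of $\varphi^{-k-1}$. The real part of the double integral in (5.5) equals $\frac12|\int_0^{2\pi}b|^2$. Passing to the limit, we obtain
$$0=\oint_{|z|=1}\varphi(z)^{-k-1}dz=2\pi\mathrm i\,(k+1)(-\bar\xi)^k(1-|\xi|^2).$$
This is impossible, because $\xi\ne0$. ∎

**Proof of Theorem 1.3(b).** Choose a smooth $V>0$ with
$$\log V=K|x|^2-\tfrac\lambda2G(x,\xi_2)\ \text{ in }B(0,r_0),\qquad\log V=Kx_1\ \text{ in }B(\xi_2,r_0),$$
where $K\ge4$ is large. Call a solution *$\eta$-concentrated* if $\mu Ve^u$ has mass at least $7\pi$ in each $B(\xi_i,\eta)$ and at most $\eta$ elsewhere.

By Lemma 5.1, solutions concentrating as in the statement are eventually $\eta$-concentrated, for every $\eta>0$. So it suffices to find $\eta$ with the following property: for each $\epsilon_1<\eta$, there are no $\eta$-concentrated solutions when $\epsilon_2$ is small enough.

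Consider $\eta$-concentrated solutions with $\eta\to0$. By the Brezis–Merle inequality, near the circles $\partial B(\xi_i,r_0)$ the density tends to zero uniformly. There $u$ subconverges in $C^1$ to a harmonic function whose $L^1$ norm is bounded in terms of $\lambda$. Hence, for $\eta$ small depending on $K$,
$$|\nabla u|+\mu Ve^u\le C\quad\text{on }\partial B(\xi_i,r_0),\qquad\text{with }C\text{ independent of }K.\tag{5.6}$$

Fix $\epsilon_1<\eta$, let $D=\{\epsilon_1<|x|<1\}$, and suppose there are $\eta$-concentrated solutions with $\epsilon_2\to0$. Let $m_0,\gamma$ refer to $\xi_2$. By (5.1) and (5.6), $\partial_ru$ is bounded in $L^2(\partial B(0,\epsilon_1))$. Testing with nonnegative harmonic functions on $D$, and using $\gamma\ge0$, we see that $\nu$ has no atom on this circle. The mass is thus small near every point of $\partial D$, and $u$ is bounded near $\partial D$. There are two cases.

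*Case $\mu\to\mu_\infty>0$.* Since $u+\log\mu$ is bounded below, the Brezis–Merle alternative [BM] excludes blow-up in $D\setminus\{\xi_2\}$. The limit satisfies $u_\infty\ge\gamma G_D(\cdot,\xi_2)$ and $e^{u_\infty}\in L^1$, so $\gamma<4\pi$. By Lemma 5.1, $m_0=\gamma=0$, and $u_\infty$ is a smooth solution across $\xi_2$. Multiply its equation by $\partial_1u_\infty$ and integrate over $B(\xi_2,r_0)$. By (5.6), we get $7\pi K\le C$, which is false for large $K$.

*Case $\mu\to0$.* Away from $\xi_2$, the mass concentrates at finitely many points of $D$. By the local Pohozaev identities [NS, MW], each such point $x_0$ carries mass $8\pi$ and is a critical point of $\log V+u_\infty+4\log|x-x_0|$. At least one of them satisfies $|x_0|\le\eta$.

Since $16\pi<\lambda<24\pi$, Lemma 5.1 forces exactly one such point, with $m_0=\lambda-8\pi$ and $\gamma=\lambda/2$. Thus $u_\infty=8\pi G_D(\cdot,x_0)+\frac\lambda2G_D(\cdot,\xi_2)$, and $x_0$ is a critical point of
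$$F(x)=4\pi H_D(x,x)+K|x|^2-\tfrac\lambda2h(x),\qquad h=G(\cdot,\xi_2)-G_D(\cdot,\xi_2),$$
where $H_D$ is the regular part of $G_D$. Separation of variables gives, with $r=|x|$,
$$2\pi H_D(x,x)=\log(1-r^2)-\frac{\log^2r}{L_1}-\sum_{j\ge1}\frac{\epsilon_1^{2j}(r^{-j}-r^j)^2}{j(1-\epsilon_1^{2j})},\qquad r\,\partial_rh=-\frac{G(0,\xi_2)}{L_1}+O(\epsilon_1).$$
For small $\eta$ it follows that
$$\partial_rF\ge2Kr-\frac{4r}{1-r^2}>0\qquad\text{for }\epsilon_1<r\le\eta.$$
This contradiction completes the proof. ∎
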